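\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\KK{{\mathbb K}}
\def\Ker{{\mathrm{Ker\,}}}
\def\Im{{\mathrm{Im\,}}}
\def\e{{\epsilon}}
\def\pp{{\mathfrak p}}
\def\Gr{Gr\"obner}

\begin{document}

\title[Letterplace syzygies by flat base change]
{Letterplace syzygies of right modules by flat base change}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
In this paper we give a short proof of La Scala's theorem which recovers
the right syzygies of a module over a graded noncommutative algebra, and
their Betti numbers, from commutative syzygies. We observe that the
commutative letterplace algebra is a free left module over the
noncommutative one, as one sees by cutting each monomial at its first
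vacant place. The theorem then reduces to the exactness of a tensor
product. The same argument applies to free modules with arbitrary degree
shifts, so that no homogenization is needed to pass to higher syzygies.
\end{abstract}


\section{Introduction}

Much of the homological information about a graded algebra is stored in
minimal free resolutions, and these are built by computing one syzygy
module after another. For noncommutative algebras, the classical
constructions include the combinatorial resolution of Backelin \cite{Ba}
and its extension by Anick \cite{An}, which starts from a \Gr\ basis and
need not be minimal. Another algorithmic construction is due to Green,
Solberg and Zacharia \cite{GSZ}. A different strategy is to move the whole
problem to commutative variables, by recording the letters of a word
together with their places. This encoding goes back to Doubilet, Rota and
Stein \cite{DRS}. La Scala and Levandovskyy \cite{LSL1,LSL2} turned it into
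a method for noncommutative \Gr\ bases, and La Scala \cite{LS} extended
the method to right modules and their resolutions.

The main result of the latter paper \cite[Theorem 7.3]{LS} compares the
right syzygy module $K$ of a minimal basis over a graded algebra $A$ with
the syzygy module $K'$ of the encoded basis over a commutative algebra $S$.
It states that $K'$ is the sum of the letterplace analogue of $K$ and of
an explicit module $C$ of trivial syzygies, and that the graded Betti
numbers of $K$ are those of $K'$ minus those of $C$. The original proof,
which is the only one we know of, works with minimal generators. It relies
on the letterplace correspondence for ideals \cite[Proposition 4.3]{LS}
and on a separate theorem about the transfer of minimal bases
\cite[Theorem 6.4]{LS}. Its central step is that, modulo $C$, a minimal
generator of $K'$ can be chosen without gaps between its places. This is
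true, but it is asserted there without details and it does not follow from
minimality alone (see Section 5). Finally, the result holds only for
submodules of an unshifted free module, and its iteration requires a
homogenization with an extra variable \cite[Section 3]{LS}.

In this paper we replace all these steps by the single fact that {\em $S$
is a free left $A$-module}. Modulo $C$, the encoded map is the original one
tensored with $S$. Hence its kernel is $K\otimes_A S$, and the Betti numbers
are found by replacing $S$ with its quotient $\KK$, the base field. The
action of $A$ that we use comes from the skew letterplace embedding of
\cite{LSL2}. Our contribution is its freeness and the resulting proof.
We assume no result of \cite{LS,LSL1,LSL2}, but only the graded Nakayama
lemma and the elementary exactness properties of tensor products.

Section 2 contains the definitions. Freeness is proved in Section 3, and
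in Section 4 we deduce Theorem \ref{main}, which is La Scala's theorem for
arbitrary degree shifts. The proof is complete at that point. In Section 5
one finds a small example and in Section 6 we explain how to read off the
right syzygies using finitely many variables. Some final comments are
collected in Section 7.


\section{Letterplace algebras and modules}

Let $\KK$ be a field and let $F = \KK\langle x_1,\ldots,x_n\rangle$ be
graded by the length of words. Fix a proper graded two-sided ideal
$I\subset F$, not necessarily finitely generated, and put $A = F/I$.
Consider the standard graded commutative algebra
\[
R = \KK[x_{kl}\mid 1\leq k\leq n,\ l\geq 1]/
\langle x_{kl}x_{k'l}\mid 1\leq k,k'\leq n,\ l\geq 1\rangle.
\]
We call $l$ the {\em place} of $x_{kl}$. The monomials that occupy each
place at most once form a linear basis of $R$, and these are the only ones
we call monomials of $R$. Let $\sigma$ be the algebra endomorphism
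$x_{kl}\mapsto x_{k,l+1}$ and let $\iota:F\to R$ be the linear map
$x_{k_1}\cdots x_{k_d}\mapsto x_{k_11}\cdots x_{k_dd}$. By definition,
\begin{equation}
\label{prod}
\iota(fg) = \iota(f)\sigma^d(\iota(g))\qquad (f\in F_d,\ g\in F).
\end{equation}
Denote by $J\subset R$ the ideal generated by all $\sigma^p(\iota(f))$,
where $p\geq 0$ and $f\in I$ is homogeneous, and put $S = R/J$. We keep
the symbols $\sigma$ and $\iota$ for the induced maps $S\to S$ and $A\to S$.

If $B$ is either $A$ or $S$, let $B_+$ be its ideal spanned by the elements
of positive degree. As in \cite{LS}, a {\em basis} of a module means a
generating set. By the graded Nakayama lemma (see \cite{PP}), homogeneous
elements of a nonnegatively graded right $B$-module $N$ form a minimal basis
exactly when their classes form a linear basis of $N/NB_+$. Thus the
{\em graded Betti numbers} of $N$ are $b_d(N) = \dim_\KK (N/NB_+)_d$.

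\begin{definition}
\label{free}
Let $E = \bigoplus_{1\leq j\leq s} A[-\Delta_j]$ be the free right
$A$-module on generators $\e_j$ of degrees $\Delta_j\geq 0$. Let $E'$ be
the free $S$-module on generators $\e'_j$ of the same degrees, and define
the linear map
\[
\iota:E\to E'\,,\quad \e_j a\mapsto \e'_j\sigma^{\Delta_j}(\iota(a)).
\]
The {\em letterplace analogue} of a graded submodule $K\subset E$ is the
$S$-submodule $L(K)\subset E'$ generated by $\iota(K)$. Moreover, we put
\[
\pp_d = \langle x_{kl}\mid 1\leq k\leq n,\ 1\leq l\leq d\rangle\subset S
\quad\mbox{and}\quad
C_E = \bigoplus_j \e'_j\pp_{\Delta_j}\subset E'.
\]
\end{definition}

We also need the backward shift $\tau$, which is the endomorphism of $R$
given by $x_{k1}\mapsto 0$ and $x_{k,l+1}\mapsto x_{kl}$. It maps a generator
$\sigma^p(\iota(f))$ of $J$ to $\sigma^{p-1}(\iota(f))$ if $p > 0$ and to zero
if $p = 0$, so it acts on $S$. One has $\tau\sigma = \mathrm{id}$, whereas
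$\sigma^d\tau^d$ sets to zero the variables of place $\leq d$, so that
$u - \sigma^d\tau^d(u)\in\pp_d$ for all $u\in S$. It follows that
\begin{equation}
\label{tau}
\tau^d(S) = S,\qquad \tau^d(S_+) = S_+,\qquad \Ker\tau^d = \pp_d.
\end{equation}


\section{The letterplace action}

In this section we regard $S$ as a module over $A$ and we find a free basis
for it.

\begin{definition}
For $f\in F_d$ and $u\in R$, we put $f * u = \iota(f)\sigma^d(u)$, and we
extend this rule linearly to all $f\in F$.
\end{definition}

By (\ref{prod}), this makes $R$ a graded left $F$-module. (In the terms of
\cite{LSL2}, it is the natural action of the skew polynomial ring,
restricted along the skew letterplace embedding.) Since $F * J\subset J$
and $I * R\subset J$, the algebra $S$ becomes a graded left $A$-module.
The ideal $S_+$ is a submodule and $S/S_+\simeq A/A_+$. Note also that
$\iota(A_d)\pp_d = 0$, because the monomials of $\iota(F_d)$ already occupy
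the places $1,\ldots,d$. Therefore
\begin{equation}
\label{twoprod}
\iota(a)u = \iota(a)\sigma^d\tau^d(u) = a * \tau^d(u)
\qquad (a\in A_d,\ u\in S).
\end{equation}

\begin{proposition}
\label{flat}
The map $A\otimes_\KK S\to S$, $a\otimes u\mapsto a * \sigma(u)$ is an
isomorphism of left $A$-modules. In particular, $S$ is a free left
$A$-module.
\end{proposition}

\begin{proof}
Consider the left $F$-linear map $\mu:F\otimes_\KK R\to R$,
$f\otimes u\mapsto f * \sigma(u)$. A monomial whose first vacant place is
$d+1$ can be written uniquely as
$\iota(w)\sigma^{d+1}(m) = \mu(w\otimes m)$, with $w$ a word of length $d$
and $m$ a monomial. Hence $\mu$ is bijective, and it suffices to show that
\[
\mu(I\otimes R + F\otimes J) = J.
\]
The left side is contained in $J$ because $I * R$, $\sigma(J)$ and $F * J$
are. Conversely, $J$ is spanned by the elements $y = \sigma^p(\iota(f))\,m$,
where $f\in I_c$, $c\geq 1$, and $m$ is a monomial avoiding the interval of
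places $[p+1,p+c]$. Let $d+1$ be the first place which is neither in this
interval nor occupied by $m$. The interval lies entirely on one side
of $d+1$.

If it lies to the left, then
$m = \iota(v)\sigma^{p+c}(\iota(w))\sigma^{d+1}(m')$ for a monomial $m'$ and
words $v,w$ of lengths $p$ and $d-p-c$. Thus
$y = \mu(vfw\otimes m')\in\mu(I\otimes R)$.

If it lies to the right, then $m = \iota(w)\sigma^{d+1}(m')$ with $w$ of
length $d$. Thus
$y = \mu(w\otimes \sigma^{p-d-1}(\iota(f))\,m')\in\mu(F\otimes J)$.
\end{proof}

The first case is essentially the computation behind the letterplace
correspondence for ideals \cite{LSL1}, \cite[Proposition 4.3]{LS}. Note also
that if a vacant place is read as a new letter $t$, the above decomposition
is an analogue of the usual normal form in the free product of $A$ and
$\KK[t]$.


\section{Letterplace morphisms as tensor products}

Let $E$ and $G = \bigoplus_{1\leq i\leq r} A[-\delta_i]$ be free modules as
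in Definition \ref{free}. Given elements $g_j\in G_{\Delta_j}$
$(1\leq j\leq s)$, consider the graded homomorphisms, over $A$ and $S$
respectively,
\[
\varphi:E\to G\,,\ \e_j\mapsto g_j
\qquad\mbox{and}\qquad
\varphi':E'\to G'\,,\ \e'_j\mapsto\iota(g_j).
\]
We want to compare the modules
\[
K = \Ker\varphi,\qquad K' = (\varphi')^{-1}(C_G),\qquad C = C_E.
\]
The setting of \cite[Theorem 7.3]{LS} is the one where $G = A^r$ and
$\{g_j\}$ is a minimal basis of $\Im\varphi$. In that case $C_G = 0$, so
$K' = \Ker\varphi'$ and the three modules are exactly those denoted by the
same letters in \cite{LS}.

Using the action of Section 3, form the tensor product
$E\otimes_A S = \bigoplus_j \e_j\otimes S$ and define the graded linear map
\[
\pi_E:E'\to E\otimes_A S\,,\quad
\e'_j u\mapsto \e_j\otimes\tau^{\Delta_j}(u).
\]
By (\ref{tau}), this map is surjective with kernel $C_E$. The same
definition gives $\pi_G$.

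\begin{proposition}
\label{diagram}
For all $h\in E_d$ and $u\in S$ one has
\begin{equation}
\label{key}
\pi_E(\iota(h)u) = h\otimes\tau^d(u),
\end{equation}
and likewise for $G$. Consequently, the following square commutes:
\[
\begin{array}{ccc}
E' & \xrightarrow{\ \ \varphi'\ \ } & G' \\[2pt]
{\scriptstyle\pi_E}\big\downarrow\hphantom{\scriptstyle\pi_E} & &
\hphantom{\scriptstyle\pi_G}\big\downarrow{\scriptstyle\pi_G} \\[2pt]
E\otimes_A S & \xrightarrow{\ \varphi\otimes 1\ } & G\otimes_A S
\end{array}
\]
\end{proposition}

\begin{proof}
We may take $h = \e_j a$ with $a\in A_{d-\Delta_j}$. By
$\tau\sigma = \mathrm{id}$ and (\ref{twoprod}),
\[
\pi_E(\iota(h)u) = \e_j\otimes\iota(a)\tau^{\Delta_j}(u) =
\e_j\otimes (a * \tau^d(u)) = \e_j a\otimes\tau^d(u).
\]
Applying this formula to $g_j\in G_{\Delta_j}$, we see that both paths in
the square send $\e'_j u$ to $g_j\otimes\tau^{\Delta_j}(u)$.
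\end{proof}

\begin{theorem}
\label{main}
One has $K' = C + L(K)$, and there is a graded linear isomorphism
\begin{equation}
\label{gens}
K'/(C + K'S_+)\simeq K/KA_+.
\end{equation}
If $\{g_j\}$ is a minimal basis of $\Im\varphi$, then
$b_d(K) = b_d(K') - b_d(C)$ for every $d\geq 0$.
\end{theorem}

\begin{proof}
Since $S$ is free over $A$, we can identify $K\otimes_A S$ with the kernel
of $\varphi\otimes 1$. By the commutative square,
$K' = \Ker(\pi_G\varphi') = \pi_E^{-1}(K\otimes_A S)$. On the other hand,
(\ref{key}) and (\ref{tau}) give $\pi_E(L(K)) = K\otimes_A S$. As
$\Ker\pi_E = C$, we get $K' = C + L(K)$.

It follows that $C + K'S_+ = C + L(K)S_+$. Again by (\ref{key}) and
(\ref{tau}), $\pi_E$ maps this module onto the image of $K\otimes_A S_+$
in $K\otimes_A S$. Hence $\pi_E$ induces
\[
K'/(C + K'S_+)\simeq K\otimes_A (S/S_+)\simeq K/KA_+.
\]

Finally, let $\{g_j\}$ be minimal. No homogeneous syzygy then has a nonzero
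scalar coordinate, that is, $K\subset EA_+$. Thus $K' = C + L(K)\subset E'S_+$
and $K'S_+\subset E'S_+^2$. Since each $\pp_d$ is generated by linear forms,
we have $\pp_d\cap S_+^2 = \pp_d S_+$, and so $C\cap K'S_+ = CS_+$. Together
with (\ref{gens}), this gives an exact sequence of graded vector spaces
\[
0\to C/CS_+\to K'/K'S_+\to K/KA_+\to 0.
\]
Its first term is finite dimensional, and the formula follows by taking
dimensions in degree $d$.
\end{proof}

Observe that the linear part of $\pp_d$ has dimension $d\cdot\dim_\KK A_1$.
Therefore $b_0(C) = 0$ and $b_{d+1}(C) = m_d\cdot d\cdot\dim_\KK A_1$, where
$m_d$ counts the indices $j$ with $\Delta_j = d$. When $I$ contains no
nonzero linear form, this is the value $m_d\cdot d\cdot n$ given in \cite{LS}.


\section{An illustrative example}

Let $A = \KK\langle x\rangle/\langle x^3\rangle$ and write $x_l$ for the
letter $x$ at place $l$. Then
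\[
S = \KK[x_1,x_2,\ldots]/\langle x_l^2,\ x_lx_{l+1}x_{l+2}\mid l\geq 1\rangle.
\]
We resolve $\KK = A/xA$. At each step $E = A[-\Delta]$ and $G = A[-\delta]$
have rank one, so we omit their generators. Then $C = \pp_\Delta$ and $K'$ is
the monomial colon ideal $(\pp_\delta : \iota(g))$. The first three steps are
as follows.
\[
\begin{array}{cc|cc|l|c}
\delta & \Delta & g & \iota(g) & \hfil K' & K \\
\hline
0 & 1 & x & x_1 & \pp_1 + \langle x_2x_3\rangle & x^2A \\
1 & 3 & x^2 & x_2x_3 & \pp_3 + \langle x_4\rangle & xA \\
3 & 4 & x & x_4 & \pp_4 + \langle x_5x_6\rangle & x^2A
\end{array}
\]
In each row, the generator of $K'$ outside $C$ is the element $\iota(g)$ for
the next step. We obtain the beginning of the periodic resolution
\[
0\leftarrow\KK\leftarrow A\leftarrow A[-1]\leftarrow A[-3]\leftarrow
A[-4]\leftarrow A[-6]\leftarrow\cdots.
\]
The third row shows why $K'$ is defined modulo $C_G$. The plain kernel of
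$\varphi'$ is $\langle x_4, x_2x_3, x_3x_5, x_5x_6\rangle$, which does not
even contain $C$.

Suppose now that the relations $x_lx_{l+1}x_{l+2}$ are replaced by
$x_lx_{l+2}$. The resulting ideal is still graded and stable under $\sigma$,
but the annihilator of $x_1$ becomes $\langle x_1,x_3\rangle$, and its minimal
generator $x_3$ skips the place $2$. Thus minimality does not rule out gaps.
In Theorem \ref{main} they are ruled out because the generators of $J$ occupy
intervals of places, which is the property used in Proposition \ref{flat}.


\section{Finite computations}

We now make the isomorphism (\ref{gens}) explicit. By construction, it is
induced by the composite
\[
\rho:E'\xrightarrow{\ \pi_E\ } E\otimes_A S\longrightarrow
E\otimes_A (S/S_+) = E.
\]
Cutting at the first vacant place, one sees that $\rho$ sends
$\iota(\e_j w)$ to $\e_j w$ for each word $w$, and sends all other terms
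$\e'_j m$, with $m$ a monomial, to zero.

Fix an integer $D$ which is at least as large as all $\Delta_j$ and $\delta_i$.
Let $S(D)\subset S$ be the subalgebra generated by the variables of place
$\leq D$. Put $E'(D) = \bigoplus_j \e'_j S(D)$, $K'(D) = K'\cap E'(D)$ and
$C(D) = C\cap E'(D)$. The following is the version of
\cite[Proposition 9.1]{LS} for arbitrary shifts.

\begin{proposition}
Let $h'_1,\ldots,h'_t\in K'(D)$ be homogeneous elements whose classes form a
minimal basis of the $S(D)$-module $K'(D)/C(D)$. Then
$\rho(h'_1),\ldots,\rho(h'_t)$ are the elements of degree $\leq D$ in a
minimal basis of $K$.
\end{proposition}

\begin{proof}
Setting to zero the variables of place $> D$ either fixes or kills each
defining relation of $S$, and hence defines a retraction $q:S\to S(D)$.
Let $q$ act on the coordinates of $E'$ and $G'$. It maps $C$ and $C_G$ into
themselves, and it commutes with $\varphi'$ because it fixes each $\iota(g_j)$.
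Thus $q(K') = K'(D)$ and $q(C) = C(D)$. Applying $q$, we see that the natural map
\[
K'(D)/(C(D) + K'(D)S(D)_+)\to K'/(C + K'S_+)\simeq K/KA_+
\]
is injective. Its image is the part of degree $\leq D$, because $\rho(E'(D))$
lies in degrees $\leq D$, while for $h\in K_d$ and $d\leq D$ one has
$\iota(h)\in K'(D)$ and $\rho(\iota(h)) = h$. We conclude by the Nakayama lemma.
\end{proof}

Note that $K'(D)$ is obtained by an ordinary syzygy computation over the
finitely generated commutative algebra $S(D)$. Since the shifts of $G$ are
arbitrary, the output $\{\rho(h'_k)\}$ can be used directly as the next input,
with $E$ in the role of $G$. By iteration one obtains a minimal free right
resolution up to degree $D$.


\section{Conclusions and future directions}

We have seen that, once the trivial syzygies are factored out, the letterplace
encoding of graded free right modules and their morphisms is the functor
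$-\otimes_A S$. La Scala's theorem follows because this functor is exact and
$S/S_+ = \KK$. A practical consequence is that the homogenizing variable can be
dispensed with, although we have not measured the effect of this on running
times. It would be interesting to know whether a similar freeness property
underlies the extensions to bimodules and to nongraded modules that are
suggested in \cite{LS}.


\end{document}
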